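\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Co}{Corollary}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Almost quadratic growth in the maximum modulus estimate for the stationary
Navier-Stokes system in domains with corners and edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the maximum modulus estimate for the stationary Navier-Stokes system is not
uniform in the viscosity, even in a square and even if the maximum of the velocity is replaced
by the mean speed. In suitable plane domains and three-dimensional domains of polyhedral type,
the mean speed can exceed the maximal boundary speed by the factor $R^{1-\varepsilon}$, where
$R$ is the Reynolds number. The proof is a construction of unforced flows whose boundary values
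tend to zero with the viscosity, while the flows converge to a nonzero Euler flow.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbb{R}^2$ or $\mathbb{R}^3$. We ask how large a
solution of
\begin{equation}\label{NS}
-\nu\,\Delta v+(v\cdot\nabla)\,v+\nabla p=0,\quad \nabla\cdot v=0\ \mbox{ in }\Omega,
\quad v|_{\partial\Omega}=\phi
\end{equation}
can be in comparison with $\phi$. All velocity fields considered here belong to
$W^{1,2}(\Omega)\cap C(\overline\Omega)$ and have zero flux through every component of
$\partial\Omega$. By scaling, the best maximum modulus estimate has the form
\begin{equation}\label{mm}
\|v\|_{L_\infty(\Omega)}\le t\,K(t/\nu)\quad\mbox{if }\ \|\phi\|_{L_\infty(\partial\Omega)}\le t,
\end{equation}
where the function $K$ depends only on $\Omega$.

For the Stokes system the factor $K$ is a constant. See Maremonti and Russo \cite{MarRus} for
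smooth domains, and Maz'ya and Plamenevski\u{\i} \cite{MP} for domains of polyhedral type.
For the nonlinear system, the finiteness of $K(R)$ at all Reynolds numbers $R$ is due to
Solonnikov \cite{Sol} in the smooth case. Maz'ya and Rossmann \cite{MR} obtained
\begin{equation}\label{exp}
K(R)\le c_0\,e^{c_1R}
\end{equation}
in three-dimensional domains of polyhedral type, and Russo \cite{Russo} treated Lipschitz
domains. These upper estimates leave open whether $K$ grows at all, that is, whether the linear
maximum modulus theorem remains true for the Navier-Stokes system. In the plane, where there is
no vortex stretching, one might expect that it does. Related numerical experiments in a square
were made by Finn, Ouazzi and Turek \cite{FOT}. The question also underlies the theory of
Prandtl and Batchelor \cite{Bat}, which describes the limits of bounded families of solutions
as $\nu\to0$. In the rigorous results of Fei, Gao, Lin and Tao \cite{FGLT} and of Drivas, Iyer
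and Nguyen \cite{DIN}, the speed of the limiting eddy is comparable to that of the wall.

We prove that $K$ grows at least like a power of $R$, with an exponent determined by the angles
of the boundary. The domains are as follows. Let $D$ be a plane domain bounded by one Jordan
curve $\Gamma_0$ or by two disjoint Jordan curves $\Gamma_0$, $\Gamma_1$. Each curve consists
of finitely many sides, which are $C^\infty$ up to their ends. Each curve has at least one
vertex, and all interior angles of $D$ lie in $(0,\pi)$. For example, $D$ may be any convex
polygon. The domain $\Omega$ is either $D$ itself or, if $\overline D\subset\{x_1>0\}$, the
solid obtained by rotating $D$ about the $x_2$-axis. The latter is of polyhedral type.
We write $\theta_{\max}$ for the largest angle of $D$ and put
\[
\theta=\max(\theta_{\max},\pi/2)\ \mbox{ if $D$ is simply connected},\qquad
\theta=\theta_{\max}\ \mbox{ otherwise}.
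\]
Our main result (Theorem \ref{t1} and Corollary \ref{c1}) is that
\begin{equation}\label{low}
K(R)\ge R^{\alpha}\quad\mbox{for large $R$, whenever }\ \alpha<\frac{\pi-\theta}{\pi+\theta}\,.
\end{equation}
The large velocities occupy the bulk of the domain: (\ref{low}) remains true if the left-hand
side of (\ref{mm}) is replaced by the mean value of $|v|$. In a square every $\alpha<1/3$ is
allowed. If the outer curve has a sharp tip and the hole has a narrow notch, then $\theta$ can
be arbitrarily small, and $t\,K(t/\nu)$ grows almost quadratically in $t$.

To prove (\ref{low}), we construct solutions which converge to a nonzero Euler flow $V$ as
$\nu\to 0$, although $|\phi|\le\nu^\beta$. Here $\beta$ is any positive number less than
$(\pi-\theta)/(2\pi)$. The limiting value $1/2$ of this exponent is a true barrier:
Theorem \ref{t2} shows that plane solutions with bounded velocity and bounded total vorticity
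cannot converge to $V$ if $\phi=o(\nu^{1/2})$.

The mechanism is simple. The flow $V$ stagnates at the vertices, and its boundary pressure is
greatest there. We inject a little fluid near the vertices and withdraw it along the sides.
The suction keeps the boundary layer attached, and the pressure difference supplies the energy
dissipated in the layer.

The layer has the classical asymptotic suction profile \cite{Sch}. Layers with suction
independent of $\nu$ were justified by Temam and Wang \cite{TW} in the nonstationary case and
studied by Mazzucato et al.\ \cite{Maz} in the stationary case. Hamel's explicit flows outside a
disc (see \cite{Galdi}) already show that suction can support a large circulation. In our
setting the suction tends to zero, the net fluxes vanish, and the Reynolds number of the layer
is unbounded. We control the linearized problem by weighting the vorticity with the reciprocal
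of the vorticity gradient of the layer. This device goes back to the inviscid stability
criteria of Rayleigh and Arnold \cite{Arn}.

We do not prove a matching upper estimate for all solutions, so the gap between (\ref{exp})
and (\ref{low}) is not closed here. Our boundary data depend on $\nu$ and have a nonzero normal
component. Nothing is claimed for impermeable walls.

\section{Construction of an approximate solution}

Put $\sigma=1$ in the plane case and $\sigma=x_1$ in the axisymmetric case. We write
$a^\perp=(-a_2,a_1)$ and $\nabla^\perp\psi=(\nabla\psi)^\perp$. For a function $\psi$ on $D$, let
\[
v=\sigma^{-1}\nabla^\perp\psi,\qquad
\omega=L\psi=\sigma^{-1}\nabla\cdot(\sigma^{-1}\nabla\psi),\qquad
B_\psi=\nabla^\perp\psi-2\nu\nabla\sigma .
\]
In the axisymmetric case, $v_1$ and $v_2$ are the radial and axial components of a field without
swirl. In both cases $v$ is solenoidal in $\Omega$, has zero flux through each boundary
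component, and
\[
-\nu\Delta v+(v\cdot\nabla)v=\tfrac12\nabla|v|^2-F^\perp,\qquad
F=\nu\sigma^{-1}\nabla(\sigma^2\omega)-\omega\nabla^\perp\psi=\nu\sigma\nabla\omega-\omega B_\psi .
\]
Let $H$ be the space of all $\eta\in W^{1,2}(D)$ which vanish on $\Gamma_0$ and are constant on
$\Gamma_1$. Its norm is $\|\nabla\eta\|$, where $\|\cdot\|$ is the norm in $L_2(D)$. We denote
the value of $\eta$ on $\Gamma_j$ by $\eta_j$. Terms referring to $\Gamma_1$ are to be omitted
if $D$ is simply connected. The field $F^\perp$ is the gradient of a single-valued function
exactly when
\begin{equation}\label{weak}
\int_D(\nu\sigma\nabla\omega-\omega B_\psi)\cdot\nabla\eta\,dx=0\quad\mbox{for all }\eta\in H .
\end{equation}
Hence (\ref{weak}) implies the Navier-Stokes system for $v$. Since $\nabla\sigma$ is constant,
$B_\psi$ has the form $\nabla^\perp f$. We will often use that
\begin{equation}\label{null}
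\int_D\nabla^\perp f\cdot\nabla\eta\,dx=0\quad\mbox{if $\eta$ is constant on each }\Gamma_j .
\end{equation}

The limit flow is $V=\sigma^{-1}\nabla^\perp\Psi$, where
\[
L\Psi=-\kappa\ \mbox{ in }D,\qquad \Psi=j\ \mbox{ on }\Gamma_j .
\]
Here $\kappa=1$ if $D$ is simply connected and $\kappa=0$ otherwise. Thus $V$ is a nonzero
stationary Euler flow tangent to the boundary. In a convex polygon it is the eddy of constant
vorticity.

Let $d(x)$ and $r(x)$ be the distances from $x$ to $\partial D$ and to the set of vertices. On a
side of length $l$ we use the arc length $s\in(0,l)$, with $D$ lying to the left, and the
distance $y$ along the inner normal $e_y$. Put $\tau=s(l-s)$. For a small constant $c_*>0$, the
regions $0\le y\le c_*\tau$ belonging to different sides are disjoint. In these regions $(s,y)$
are smooth orthogonal coordinates, and $r$ is comparable to $\tau$. We fix a number $k$ with
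\[
0<k<\pi/\theta-1 .
\]
Note that $k<1$ if $\kappa=1$.

\begin{Le}\label{l1}
For $|\gamma|\ge1$ we have $|\partial_x^\gamma\Psi|\le c_\gamma\,r^{k+1-|\gamma|}$. On every
open side, the function $U(s)=\partial_y\Psi(s,0)$ has no zeros and satisfies
$|U^{(i)}|\le c_i\,\tau^{-i}\,|U|$ for all $i$.
\end{Le}

P r o o f. Near a vertex, take polar coordinates $(r,\vartheta)$ with $\vartheta=0$ on the
bisector, and let $k+1<\lambda<\pi/\theta$. For small $r$, the function
\begin{equation}\label{bar}
b=r^{k+1}\cos\lambda\vartheta
\end{equation}
satisfies $b\ge c\,r^{k+1}$ and $Lb\le-c\,r^{k-1}$ in $D$. The maximum principle gives
$|\Psi-j|\le c\,r^{k+1}$ near a vertex on $\Gamma_j$. The first assertion now follows from
Schauder estimates in discs of radius comparable to $r$.

Let $x_0$ lie on a side of $\Gamma_j$ and let $\ell$ be a small fixed multiple of $r(x_0)$. The
function $f=|\Psi-j|$ is positive in $D$ and $Lf=-\kappa$. Consider the disc of radius $\ell/2$
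in $D$ which touches the side at $x_0$, and call its center $x'$. Let $f_1$ solve
$Lf_1=-\kappa$ in this disc with zero boundary values. Then $f-f_1$ is a nonnegative solution of
the homogeneous equation. Hopf's lemma for $f_1$ and $f-f_1$, together with Harnack's
inequality, gives $f(x')+\kappa\ell^2\le c\,\ell\,|U(x_0)|$. By Carleson's estimate \cite{CFMS},
$f\le c\,(f(x')+\kappa\ell^2)$ in the $\ell$-neighborhood of $x_0$. The constants are
independent of $x_0$, because the rescaled arcs and coefficients are uniformly smooth. Schauder
estimates yield the second assertion. \hfill$\Box$\\

We denote by $G\omega$ the solution of $L\psi=\omega$ in $D$, $\psi=0$ on $\partial D$. Since
all angles are less than $\pi$, the operator $G$ is bounded from $L_q(D)$ to $W^{2,q}(D)$ for
some $q>2$ (see \cite[Ch.4, 5]{Gri}). In particular,
\begin{equation}\label{C1}
\|G\omega\|_{W^{2,q}(D)}+\|G\omega\|_{C^1(\overline D)}\le c\,\|\nabla\omega\|
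\quad\mbox{for }\omega\in H .
\end{equation}

\begin{Le}\label{l2}
If $\omega\in H$ and $\psi=G\omega$, then $\|r^{-1/2}\nabla\psi\|\le c\,\|r^{-1/2}d\,\omega\|$.
\end{Le}

P r o o f. Testing the equation with $\psi$ and using Hardy's inequality, we get
$\|\psi\|\le c\,\|\nabla\psi\|\le c\,\|d\,\omega\|$. The gradient of $\psi$ is H\"older
continuous and vanishes at the vertices, so $\psi/r$ is also an admissible test function. With
$I=\int_D\sigma^{-1}r^{-1}|\nabla\psi|^2dx$ and $I'=\int_D\sigma^{-1}r^{-3}\psi^2dx$, it gives
\[
I\le (I\,I')^{1/2}+c\,\|r^{-1/2}d\,\omega\|\;\|r^{-1/2}d^{-1}\psi\| .
\]
Near a vertex, $\sigma$ is almost constant and the arcs $r=\mbox{const}$ in $D$ have opening at
most $\theta'<\pi$. Wirtinger's inequality on these arcs shows that $I'\le c'I+c\,\|\psi\|^2$
with $c'<1$. Hardy's inequality for $r^{-1/2}\psi$ then gives
$\|r^{-1/2}d^{-1}\psi\|\le c\,I^{1/2}$, and the assertion follows. \hfill$\Box$\\

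We now fix $\delta>0$ and introduce small parameters $\rho$ and $\mu$ by
\begin{equation}\label{par}
\mu=\rho^\delta,\qquad \nu=\mu^2\rho^{2k+2}.
\end{equation}
From here on $\nu$ is sufficiently small, and constants do not depend on it. The fluid will be
injected within distance $O(\rho)$ of the vertices. On each side, the suction speed and the
thickness of the layer will be
\[
S=\rho^{k+1}\,\tau^{(k-1)/2},\qquad h=\nu/S .
\]
For $\tau\ge\rho$ they satisfy
\begin{equation}\label{rel}
h\,\tau^{k-1}=\mu^2S,\qquad h^2\tau^{k-1}=\mu^2\nu,\qquad \nu\le h\le\mu^2\tau,\qquad
S\le c\,\rho^{k+1}/\tau .
\end{equation}

Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$.
Put $\sigma_0(s)=\sigma|_{y=0}$. We define $\Psi_1$ by $L\Psi_1=0$ in $D$ and
\[
\Psi_1(s,0)=-\chi(\tau/\rho)\int_0^s\sigma_0\,S\,ds'\quad\mbox{on each side}.
\]
The $i$th derivative of these boundary values is $O(\min(\rho,r)^{k+1}r^{-i})$. The maximum
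principle, the barrier (\ref{bar}) and Schauder estimates give
\begin{equation}\label{Psi1}
|\partial_x^\gamma\Psi_1|\le c_\gamma\min(\rho,r)^{k+1}\,r^{-|\gamma|}.
\end{equation}
Therefore $\psi_0=\Psi+\Psi_1$ belongs to $W^{2,2}(D)\cap C^1(\overline D)$, and
\begin{equation}\label{psi0}
L\psi_0=-\kappa,\quad
|\partial_x^\gamma\psi_0|\le c_\gamma r^{k+1-|\gamma|}\ \ (|\gamma|\ge1),\quad
\partial_s\psi_0(s,0)=-\sigma_0S\ \ (\tau\ge2\rho).
\end{equation}

It remains to cancel the slip $U$ by a boundary layer. Let $Y=y/h$, and let $\Pi$ be the union
over all sides of the strips
\[
\tau\ge2\rho,\qquad 0\le Y\le1/\mu .
\]
By (\ref{rel}), $y\le\mu\tau$ in $\Pi$. We write $\partial_*$ for the operator
$\mu\tau\,\partial_s$ taken at fixed $Y$, whereas $\partial_s$ itself is always taken at fixed
$y$. Let $\cP$ be the algebra of smooth functions $f$ on $\Pi$, depending on $\nu$, such that
for all $i,j$
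\[
|\partial_*^i\,\partial_Y^jf|\le c\,(1+Y)^{c}
\]
with $c=c(f,i,j)$ independent of $\nu$. Put
\[
\Lambda=\frac1\mu\Big(1-\chi\Big(\frac{\tau}{4\rho}\Big)\Big),\qquad a=U\,e^{-\Lambda},\qquad
\zeta=\chi\Big(\frac{\tau}{2\rho}\Big)\big(1-\chi(2\mu Y)\big).
\]
Then $\zeta\in\cP$, and $\zeta=1$ wherever $\Lambda+Y<1/(2\mu)$. By Lemma \ref{l1} and
(\ref{rel}), the class $\cP$ contains $a\tau^{-k}$, $h/(\mu^2\tau)$, and the quotients
$\partial_*f/f$ for $f=a,h,\tau$. The error in the vorticity equation is denoted by
\[
N(\psi)=\nu\,\nabla\cdot(\sigma\nabla L\psi)-B_\psi\cdot\nabla L\psi .
\]

\begin{Le}\label{l3}
There is a function $P\in1+\mu\cP$ with the following properties. Let
$\psi_b=\zeta\,h\,a\,e^{-Y}P$ in $\Pi$ and $\psi_b=0$ elsewhere, and put
$\psi_a=\psi_0+\psi_b$, $\omega_b=L\psi_b$. Then
\begin{equation}\label{res}
|N(\psi_a)|\le\nu^8\ \mbox{ in }D,\qquad
|\nabla\psi_a|\le c\,\frac{\rho^{k+1}}{\rho+r}\ \mbox{ on }\partial D,
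\end{equation}
and
\begin{equation}\label{size}
\|\nabla\psi_b\|_{L_\infty(D)}+\|\omega_b\|_{L_1(D)}\le c .
\end{equation}
\end{Le}

P r o o f. Take an arbitrary $Q\in\cP$ and let $\psi=\psi_0+hae^{-Y}Q$ in $\Pi$. By $R_i(Q)$ we
mean polynomials in finitely many derivatives $\partial_*^j\partial_Y^{j'}Q$ with coefficients
in $\cP$. We have
\[
h\,\partial_y=\partial_Y,\qquad \mu\tau\,\partial_s=\partial_*-(\partial_*h/h)\,Y\partial_Y .
\]
Thus a normal derivative of $hae^{-Y}Q$ costs the factor $1/h$, and a tangential derivative
costs the factor $1/(\mu\tau)\le\mu/h$. Both $\sigma$ and the metric coefficients differ from
their values at $y=0$ by elements of $h\cP\subset\mu\cP$. Hence
\begin{equation}\label{om}
L\psi+\kappa=\sigma_0^{-2}h^{-1}a\,e^{-Y}\big((\partial_Y-1)^2Q+\mu R_1(Q)\big).
\end{equation}
Next we compute the components of $B_\psi$. By (\ref{psi0}) and (\ref{rel}),
\[
\partial_s\psi_0+\sigma_0S\in h\tau^{k-1}\cP=\mu^2S\,\cP,\qquad
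\partial_s(hae^{-Y}Q)\in\mu^{-1}h\tau^{k-1}\cP=\mu S\,\cP .
\]
Since also $\nu=hS\le\tau^k$, the normal and tangential components are
\begin{equation}\label{B}
(B_\psi)_y=-S\,\big(\sigma_0+\mu R_2(Q)\big),\qquad (B_\psi)_s=\tau^kR_3(Q).
\end{equation}
Normal convection and diffusion have the common size $S/h=\nu/h^2$. Tangential convection has
the smaller size $\tau^k/(\mu\tau)=\mu S/h$. Consequently,
\begin{equation}\label{N}
N(\psi)=\sigma_0^{-1}\,\nu\,h^{-3}a\,e^{-Y}\big(TQ+\mu R_4(Q)\big),\qquad
T=(\partial_Y-1)^3\partial_Y .
\end{equation}

The operator $Jf(Y)=-\int_Y^{1/\mu}e^{Y-Y'}f(Y')\,dY'$ is a right inverse of $\partial_Y-1$. It
commutes with $\partial_*$ and maps $\cP$ into $\cP$. Hence
\[
T^{-1}f=(J^3f)(0)+\int_0^YJ^3f\,dY'
\]
defines a right inverse of $T$ on $\cP$, and $(\partial_Y-1)T^{-1}f=0$ at $Y=0$. Set $P_0=1$ and
$P_{m+1}=1-\mu\,T^{-1}R_4(P_m)$. By induction, $P_{m+1}-P_m\in\mu^{m+1}\cP$. Therefore
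\[
TP_m+\mu R_4(P_m)=T(P_m-P_{m+1})\in\mu^{m+1}\cP .
\]
We fix $m$ with $\mu^{m}\le\nu^{10}$, put $P=P_m$, and apply (\ref{N}) to $Q=\zeta P$. Recall
that $\nu h^{-3}\le\nu^{-2}$. Where $\Lambda+Y<1/(2\mu)$, we obtain
$|N(\psi_a)|\le c\,\nu^{-2}\mu^{m+1}$. In the rest of $\Pi$ we obtain
$|N(\psi_a)|\le c\,\nu^{-2}e^{-1/(4\mu)}$. Outside $\Pi$ the function $L\psi_a$ is constant, so
$N(\psi_a)=0$. This proves the first inequality in (\ref{res}).

On the boundary, $\partial_y(\Psi+\psi_b)=U-\zeta a$. This function vanishes for $\tau\ge8\rho$
and is $O(\rho^k)$ otherwise. Moreover, $\partial_s\Psi=0$ there, and $\partial_s\psi_b$ is
$O(\mu S)$ and vanishes for $\tau\le 2\rho$. Together with (\ref{rel}) and (\ref{Psi1}), this
gives the second inequality in (\ref{res}). Finally, (\ref{size}) follows from
$|\nabla\psi_b|\le c\,\tau^ke^{-Y/2}$ and $|\omega_b|\le c\,h^{-1}e^{-Y/2}$. \hfill$\Box$

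\section{Estimates for solutions of the linearized problem}

In this section $B=B_{\psi_a}$ and $M=\nu^{-2}$. We introduce the set and the weight
\[
E=\{x\in\Pi:\ |\partial_y\omega_b|>1/M\},\qquad
W=\left\{\begin{array}{ll}|\partial_y\omega_b|^{-1}&\mbox{in }E,\\ M&\mbox{in }D\setminus E.
\end{array}\right.
\]
The function $W$ is Lipschitz, and $W\le M$. Put $\varphi=\log W$.

\begin{Le}\label{l4}
We have $W\ge c\,\nu^2$ in $D$ and $W|\nabla\omega_b|\le2$ in $D\setminus E$. Uniformly in $E$,
as $\nu\to0$,
\begin{equation}\label{w1}
h\,|\nabla\varphi|=1+o(1),\qquad -B\cdot\nabla\varphi=\nu\sigma h^{-2}\,(1+o(1)),
\end{equation}
\begin{equation}\label{w2}
W\ge c\,h^2\tau^{-k}e^Y,\qquad
\big|W\nabla\omega_b+(\operatorname{sign}U)\,e_y\big|\le c\,\mu^{-3/2}\,h/\tau .
\end{equation}
\end{Le}

P r o o f. By (\ref{om}), $|\nabla\omega_b|\le c\,\nu^{-2}e^{-(\Lambda+Y)/2}$. Thus
$|\nabla\omega_b|<1/M$ outside the set
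\[
\Pi_0=\{x\in\Pi:\ \Lambda+Y<10\,|\log\nu|\},
\]
and $E\subset\Pi_0$. On $\Pi_0$ we have $\zeta=1$. There every fixed element of $\cP$ is bounded
by a power of $|\log\nu|$, and hence by $\mu^{-1/2}$. Differentiating (\ref{om}), we find on
$\Pi_0$
\[
\partial_y\omega_b=-\sigma_0^{-2}h^{-2}a\,e^{-Y}(1+\mu Q_1),\qquad
\partial_s\omega_b=(\mu\tau h)^{-1}a\,e^{-Y}Q_2
\]
with $Q_1,Q_2\in\cP$. Therefore
\[
|\partial_s\omega_b|\le c\,\mu^{-3/2}\,h\,\tau^{-1}\,|\partial_y\omega_b|
\le c\,\mu^{1/2}\,|\partial_y\omega_b|\quad\mbox{on }\Pi_0 .
\]
Since $|a|\le c\,\tau^k$ and $h\ge\nu$, this proves (\ref{w2}) and the first two assertions.
The formula for $\partial_y\omega_b$ also gives $h\,\partial_y\varphi=1+O(\mu^{1/2})$ and
$|\partial_s\varphi|\le c\,\mu^{-3/2}/\tau$ in $E$. By (\ref{B}),
$B_y=-\sigma S\,(1+O(\mu^{1/2}))$ there. Finally $|B_s|\le c\,\tau^k$, so (\ref{rel}) yields
$|B_s\,\partial_s\varphi|\le c\,\mu^{1/2}S/h$. This proves (\ref{w1}). \hfill$\Box$\\

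In view of (\ref{null}), the linearization of (\ref{weak}) at $\psi_a$ is the bilinear form
\[
A(\omega,\eta)=\int_D\big(\nu\sigma\nabla\omega-\omega B-\omega_b\nabla^\perp G\omega\big)
\cdot\nabla\eta\,dx,\qquad\omega,\eta\in H .
\]
We impose boundary conditions on the stream function and on the vorticity of the correction.
Its tangential velocity is left free and will become a negligible part of $\phi$.

\begin{Le}\label{l5}
For every continuous linear functional $f$ on $H$ there is a unique $\omega\in H$ such that
$A(\omega,\eta)=f(\eta)$ for all $\eta\in H$. It satisfies
$\|\nabla\omega\|\le c\,\nu^{-3}\,\|f\|_{H^*}$.
\end{Le}

P r o o f. The form $A$ is a compact perturbation of a coercive form. By the Fredholm
alternative, it suffices to prove the estimate. Let $\omega\in H$ and $\psi=G\omega$. In the
strips adjacent to $\Gamma_j$ put $z=\omega-\omega_j$, so that $z=0$ on $\Pi\cap\partial D$. We
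use the test function
\[
\eta=M\omega+(W-M)\,z\ \mbox{ in }\Pi,\qquad \eta=M\omega\ \mbox{ in }D\setminus\Pi .
\]
It belongs to $H$ and has the boundary values $\eta_j=M\omega_j$. Furthermore,
$\eta-\eta_j=Wz$ in the strips adjacent to $\Gamma_j$, and $\eta=M\omega$ outside $E$. Put
\[
\cE=\int_DW\,|\nabla\omega|^2dx+\int_EW\,h^{-2}z^2dx .
\]

We first derive some bounds in terms of $\cE$. Since
$\nabla\eta=W(\nabla\omega+z\nabla\varphi)$ in $E$ and $c\,\nu^2\le W\le\nu^{-2}$, we have
\begin{equation}\label{e1}
\|\nabla\omega\|+\|\nabla\eta\|\le c\,\nu^{-1}\cE^{1/2}.
\end{equation}
The Poincar\'e and trace inequalities for $\eta$ then give
\begin{equation}\label{e2}
\|\omega\|_{L_2(D\setminus E)}+|\omega_1|\le c\,M^{-1}\|\nabla\eta\|\le c\,\nu\,\cE^{1/2}.
\end{equation}
In $E$ we have $d\le hY$. By (\ref{w2}) and (\ref{rel}), we also have there
\[
\tau^{-1}h^2(1+Y^2)\le c\,h^2\tau^{k-1}\,Wh^{-2}=c\,\mu^2\nu\,Wh^{-2}.
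\]
Using (\ref{e2}) and $\nu\le\mu^2$, we conclude that
$\|r^{-1/2}d\,\omega\|^2\le c\,\mu^2\nu\,\cE$. Hence, by Lemma \ref{l2},
\begin{equation}\label{e3}
\int_Dr^{-1}|\nabla\psi|^2dx+\int_E\tau^{-1}h^2z^2dx\le c\,\mu^2\nu\,\cE .
\end{equation}

Write $A(\omega,\eta)=A_1+A_2$, where $A_2$ is the term containing $\omega_b$. Applying
(\ref{null}) to the functions $\omega\eta$, $\omega^2$ and $(W-M)z^2$, we get
\[
-\int_D\omega\,B\cdot\nabla\eta\,dx=\int_D\eta\,B\cdot\nabla\omega\,dx
=-\frac12\int_EW\,z^2\,B\cdot\nabla\varphi\,dx .
\]
Thus
\[
A_1=\nu\int_D\sigma W|\nabla\omega|^2dx
+\int_EW\Big(\nu\sigma\,z\,\nabla\varphi\cdot\nabla\omega-\frac12\,z^2B\cdot\nabla\varphi\Big)dx .
\]
The quadratic form $\xi_1^2-\xi_1\xi_2+\xi_2^2/2$ is positive definite. Taking
$\xi_1=|\nabla\omega|$, $\xi_2=|z|/h$ and using (\ref{w1}), we obtain
\begin{equation}\label{A1}
A_1\ge c\,\nu\,\cE .
\end{equation}

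In $A_2$ we replace $\eta$ by $\eta-\eta_j$ and integrate by parts in each strip:
\[
A_2=\int_\Pi z\,W\nabla\omega_b\cdot\nabla^\perp\psi\,dx .
\]
Define a vector field $X$ by
\[
X=-(\operatorname{sign}U)\,\chi(\tau/\rho)\,\Big(1-\chi\Big(\frac{2y}{c_*\tau}\Big)\Big)\,e_y
\]
in the regions $0\le y\le c_*\tau$, and by zero elsewhere. It is smooth, vanishes near the
vertices, is normal to $\partial D$, and satisfies $|X|\le1$, $|\nabla X|\le c/r$. In $\Pi$ it
equals $-(\operatorname{sign}U)\,e_y$. By Lemma \ref{l4}, (\ref{e2}) and (\ref{e3}),
\begin{eqnarray*}
\Big|A_2-\int_D\omega\,X\cdot\nabla^\perp\psi\,dx\Big|
&\le&c\,\mu^{-3/2}\int_E\frac h\tau\,|z|\,|\nabla\psi|\,dx
+c\,\big(\|\omega\|_{L_2(D\setminus E)}+|\omega_1|\big)\,\|\nabla\psi\|\\
&\le&c\,\mu^{1/2}\,\nu\,\cE .
\end{eqnarray*}
The remaining integral is small because of a cancellation. The field $Z=-\sigma^{-1}X^\perp$ is
tangent to $\partial D$, and so $Z\cdot\nabla\psi=0$ there. Two integrations by parts therefore
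produce no boundary terms, and
\begin{eqnarray*}
\int_D\omega\,X\cdot\nabla^\perp\psi\,dx
&=&\int_D\nabla\cdot(\sigma^{-1}\nabla\psi)\;Z\cdot\nabla\psi\,dx\\
&=&\int_D\Big(\frac12\,\nabla\cdot(\sigma^{-1}Z)\,|\nabla\psi|^2
-\sigma^{-1}\sum_{i,j}\partial_{x_i}Z_j\;\partial_{x_i}\psi\;\partial_{x_j}\psi\Big)\,dx .
\end{eqnarray*}
By (\ref{e3}), this is $O(\mu^2\nu\,\cE)$. Hence $|A_2|\le c\,\mu^{1/2}\nu\,\cE$. Combining this
with (\ref{A1}) and (\ref{e1}), we arrive at
\[
c\,\nu\,\cE\le A(\omega,\eta)=f(\eta)\le c'\,\nu^{-1}\,\|f\|_{H^*}\,\cE^{1/2}.
\]
One more application of (\ref{e1}) finishes the proof. \hfill$\Box$

\section{A lower estimate for the velocity of solutions to the Navier-Stokes system}

We can now construct the flows described in the introduction.

\begin{Th}\label{t1}
Let $\Omega$ be one of the plane or three-dimensional domains of Section 1. Let
$0<\beta<(\pi-\theta)/(2\pi)$ and $\varepsilon>0$. For every sufficiently small $\nu$, problem
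{\em(\ref{NS})} has a solution $v_\nu$ whose boundary values $\phi_\nu$ have zero flux through
each component of $\partial\Omega$ and satisfy
\[
\|\phi_\nu\|_{L_\infty(\partial\Omega)}\le\nu^\beta,\qquad
\|\phi_\nu\|_{L_1(\partial\Omega)}\le\nu^{1/2-\varepsilon}.
\]
As $\nu\to0$, these solutions converge to the nonzero flow $V$ in $L_q(\Omega)$ for all
$q<\infty$. Moreover,
\begin{equation}\label{lam}
\|v_\nu\|_{L_\infty(\Omega)}+\|\rot v_\nu\|_{L_1(\Omega)}\le c
\end{equation}
with $c$ independent of $\nu$.
\end{Th}

P r o o f. We take $k$ close to $\pi/\theta-1$ and $\delta$ small, so that
\begin{equation}\label{choice}
\frac{k}{2k+2+2\delta}>\beta,\qquad \frac{k+1}{2k+2+2\delta}>\frac12-\varepsilon .
\end{equation}
We look for the stream function in the form $\psi=\psi_a+G\omega$ with $\omega\in H$. Then
$L\psi=-\kappa+\omega_b+\omega$. The constant $\kappa$ drops out of (\ref{weak}) by
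(\ref{null}). Hence (\ref{weak}) is equivalent to
\begin{equation}\label{fix}
A(\omega,\eta)=f_0(\eta)+\int_D\omega\,\nabla^\perp G\omega\cdot\nabla\eta\,dx
\quad\mbox{for all }\eta\in H,
\end{equation}
where
\[
f_0(\eta)=-\int_\Pi(\nu\sigma\nabla\omega_b-\omega_bB)\cdot\nabla\eta\,dx .
\]
Integration by parts shows that a strip adjacent to $\Gamma_j$ contributes to $f_0(\eta)$ the
integral of $N(\psi_a)\,(\eta-\eta_j)$. Thus $\|f_0\|_{H^*}\le c\,\nu^8$ by (\ref{res}). By
(\ref{C1}),
\[
\|\omega\,\nabla^\perp G\tilde\omega\|\le c\,\|\nabla\omega\|\,\|\nabla\tilde\omega\|
\quad\mbox{for }\omega,\tilde\omega\in H .
\]
Using Lemma \ref{l5}, we write (\ref{fix}) as a fixed point equation. On the ball
$\|\nabla\omega\|\le\nu^4$, the corresponding map has values of norm at most $c\,\nu^5$ and
Lipschitz constant at most $c\,\nu$. It therefore has a fixed point $\omega$ in this ball.

The field $v_\nu=\sigma^{-1}\nabla^\perp\psi$ lies in $W^{1,2}(\Omega)\cap C(\overline\Omega)$,
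has zero fluxes, and solves the Navier-Stokes system. Since $|\nabla G\omega|\le c\,\nu^4$, it
follows from (\ref{res}) that
\[
\|\phi_\nu\|_{L_\infty(\partial\Omega)}\le c\,\rho^k,\qquad
\|\phi_\nu\|_{L_1(\partial\Omega)}\le c\,\rho^{k+1}\,|\log\rho| .
\]
By (\ref{par}) and (\ref{choice}), these imply the required estimates for $\phi_\nu$.
Inequality (\ref{lam}) follows from (\ref{psi0}) and (\ref{size}). By (\ref{Psi1}),
$|v_\nu-V|\le c\,\rho^k$ outside $\Pi$. The area of $\Pi$ tends to zero, so $v_\nu\to V$ in
every $L_q(\Omega)$ with $q<\infty$. \hfill$\Box$

\begin{Co}\label{c1}
Let $\alpha<(\pi-\theta)/(\pi+\theta)$. There is a number $R_0=R_0(\Omega,\alpha)$ such that,
for all $\nu>0$ and $t\ge R_0\nu$, problem {\em(\ref{NS})} has a solution with
\[
\|\phi\|_{L_\infty(\partial\Omega)}\le t\qquad\mbox{and}\qquad
\frac1{|\Omega|}\int_\Omega|v|\,dx\ge t\,(t/\nu)^\alpha .
\]
In particular, {\em(\ref{low})} holds.
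\end{Co}

P r o o f. Choose $\beta$ as in Theorem \ref{t1} with $\beta/(1-\beta)>\alpha$, and put
$\nu'=(t/\nu)^{-1/(1-\beta)}$. The field $v=(\nu/\nu')\,v_{\nu'}$ solves the system with
viscosity $\nu$. Its boundary values are bounded by $\nu\,(\nu')^{\beta-1}=t$. Since
$v_{\nu'}\to V\ne0$, its mean speed is at least
$c\,\nu/\nu'=c\,t\,(t/\nu)^{\beta/(1-\beta)}$ when $t/\nu$ is large. \hfill$\Box$

\section{The least boundary velocity which sustains the flow}

The admissible exponents $\beta$ in Theorem \ref{t1} approach $1/2$ as $\theta\to0$. We show
that, in the plane, no family with the properties stated there can go beyond this value. The
proof uses test functions depending on the stream function, in the spirit of the classical
integration along closed streamlines \cite{Bat}.

\begin{Th}\label{t2}
Let $\Omega=D$, and let $v_\nu$ be solutions of {\em(\ref{NS})} for a sequence $\nu\to0$.
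Suppose that {\em(\ref{lam})} holds and that $v_\nu\to V$ in $L_2(D)$. Then
\[
\liminf_{\nu\to0}\ \nu^{-1/2}\,\|\phi_\nu\|_{L_\infty(\partial D)}>0 .
\]
\end{Th}

P r o o f. Otherwise $t=\|\phi_\nu\|_{L_\infty(\partial D)}=o(\nu^{1/2})$ along a subsequence.
We drop the index $\nu$ and write $v=\nabla^\perp\psi$, $\omega=\rot v$, where $\psi$ vanishes
at a point of $\Gamma_0$. The solution is smooth inside $D$.

Let $f\in W^{2,2}(D)$ be the biharmonic function with $\nabla f=\nabla\psi$ on $\partial D$
which vanishes at one chosen point of each $\Gamma_j$. The Agmon-Miranda maximum principle in
polygonal domains \cite{MR91} (see \cite{PV} for Lipschitz domains) bounds
$\sup_D(|f|+|\nabla f|)$ by a constant times $\sup_{\partial D}(|f|+|\nabla f|)$. Together with
interior estimates, it shows that $w=\nabla^\perp f$ satisfies
\begin{equation}\label{AM}
|w|+d\,|\nabla w|\le c\,t .
\end{equation}
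The field $u=v-w$ is bounded uniformly in $\nu$ and vanishes on $\partial D$. Its stream
function is therefore the sum of an element of $W^{2,2}_0(D)$ and a bounded multiple of a fixed
smooth function which is constant near each $\Gamma_j$. Since $f$ is biharmonic, (\ref{AM})
gives $\int_D\nabla w:\nabla u\,dx=O(t)$. Testing (\ref{NS}) with $u$, we find
\[
\nu\,\|\nabla u\|^2=\int_D\omega\,v^\perp\cdot w\,dx+O(\nu t)\le c\,t .
\]
Hence
\begin{equation}\label{s1}
\nu^{1/2}\,\|\nabla u\|^2\to0 .
\end{equation}

Let $D_\nu=\{x\in D:\,|\psi|<2\nu^{1/2}\}$, and let $\tilde\psi$ be the truncation of $\psi$ at
the levels $\pm2\nu^{1/2}$. Green's formula and (\ref{lam}) give
\[
\int_{D_\nu}|v|^2dx=\int_D\nabla\tilde\psi\cdot\nabla\psi\,dx
\le2\nu^{1/2}\big(\|\omega\|_{L_1(D)}+c\,t\big)\le c\,\nu^{1/2}.
\]
Thus $\|u\|_{L_2(D_\nu)}\le c\,\nu^{1/4}$. Now
$|\omega|\,|v|\le|\omega|\,|w|+|\rot u|\,|u|+|\rot w|\,|u|$. By (\ref{AM}), Hardy's inequality
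and (\ref{s1}), it follows that
\begin{equation}\label{s2}
\int_{D_\nu}|\omega|\,|v|\,dx\le c\,t+c\,(\nu^{1/4}+t)\,\|\nabla u\|\to0 .
\end{equation}

Let $\xi$ be a smooth function supported in a small disc centered on an open side of
$\Gamma_0$, and put $g=\chi(\nu^{-1/2}|\psi|)$. We have $|\psi|\le c\,t$ on $\Gamma_0$ and
$|\nabla\psi|\le c$ in $D$. Therefore $d\ge c\,\nu^{1/2}$ on the support of $\xi g$. By
(\ref{AM}) and (\ref{s1}), the integral of $\omega^2$ over this support is $o(\nu^{-1/2})$. We
multiply the equation $\nu\Delta\omega=v\cdot\nabla\omega$ by $\xi g$ and use
$v\cdot\nabla g=0$. This gives
\[
\int_Dg\,\omega\,v\cdot\nabla\xi\,dx=-\nu\int_D\omega\,\Delta(\xi g)\,dx .
\]
On the support of $\xi g$,
\[
\nu\,|\Delta(\xi g)|\le c\,\big(\nu^{1/2}+\nu^{1/2}|\omega|+|v|^2\,{\bf 1}_{D_\nu}\big).
\]
So the last integral tends to zero, by (\ref{lam}), (\ref{s2}) and the bound for $\omega^2$.
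Since $g=1$ outside $D_\nu$, another use of (\ref{s2}) yields
\begin{equation}\label{s3}
\int_D\omega\,v\cdot\nabla\xi\,dx\to0 .
\end{equation}

Put $Z=\nabla^\perp\xi$ and let $n$ be the outer normal. Every solenoidal field
$v\in W^{1,2}(D)\cap C(\overline D)$ satisfies
\[
\int_D(\rot v)\,v\cdot\nabla\xi\,dx=-\int_Dv\cdot(v\cdot\nabla)Z\,dx
+\int_{\partial D}\Big((v\cdot n)(v\cdot Z)-\frac12\,|v|^2\,Z\cdot n\Big)\,ds .
\]
For our solutions the boundary integral is $O(t^2)$. Letting $\nu\to0$ and using (\ref{s3}), we
get $\int_DV\cdot(V\cdot\nabla)Z\,dx=0$. We now apply the same identity to $V$. Its left-hand
side vanishes, because $\rot V$ is constant and $V\cdot n=0$. It follows that
\[
\int_{\partial D}U^2\,\partial_s\xi\,ds=0
\]
for all such $\xi$. Hence $|U|$ is constant on every side of $\Gamma_0$. But by Lemma \ref{l1},
$U$ has no zeros on an open side and tends to zero at its ends. This contradiction proves the
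theorem. \hfill$\Box$

\end{document}
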